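\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Oint}{\mathcal{O}_{\rm int}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Ideals in quantum groups of indefinite type]
{Ideals in quantum groups of indefinite type and quantum minors}
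\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the two-sided ideals of the quantized enveloping algebra of a
Kac--Moody algebra of indefinite type and rank at least three, for generic $q$
and any central character. Every nonzero ideal contains all the generators
$E_i$ and $F_i$, so every simple module of dimension greater than one has a
centrally generated annihilator.
\end{abstract}
\maketitle

\section{Introduction}

Describing the two-sided ideals of an enveloping algebra $U(\g)$ is a classical
problem \cite{Di}. For $\g$ semisimple, the primitive ideals are the
annihilators of simple highest weight modules \cite{Du}, and the corresponding
theory for $U_q(\g)$ is developed in \cite{Jo}. Much less is known when $\g$
has infinite dimension. For symmetrizable Kac--Moody algebras the annihilators
of Verma modules were computed in \cite{Ch}. For affine algebras it was shown
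in \cite{BS} that $U(\g)$ becomes simple once a nonzero level is fixed, which
gave the annihilators of integrable highest weight modules. The ideals at level
zero were recently studied in \cite{PS}. For non-diagonal locally simple Lie
algebras the augmentation ideal is the only nonzero proper ideal \cite{PP}.

These works rely on a loop realization of $\g$, or on an exhaustion of $\g$ by
finite dimensional subalgebras, and they pass to the commutative algebra
$S(\g)$. None of these tools is available for a quantum group of indefinite
type. In that case the part of $U_q(\g)$ on which the adjoint action is
integrable was described in \cite{JL}. To our knowledge the ideals have not
been determined, and neither has the annihilator of any nontrivial integrable
highest weight module.

We solve this problem for all indecomposable symmetrizable Cartan matrices of
indefinite type and size at least three, with $q$ transcendental
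(Theorem \ref{thm:main}). After a central character is fixed, every nonzero
ideal contains all $E_i$ and $F_i$. If the Cartan matrix is invertible, as for
$E_{10}$ and $E_{11}$, it follows that $U_q(\g)$ has finitely many ideals and
that every simple module of dimension greater than one is faithful. The
theorem is false in affine type. We do not settle the indefinite matrices of
size two.

The proof uses quantum minors, which are matrix coefficients of the canonical
element of the pairing between $U_q^-$ and $U_q^+$. We first show that in every
infinite type a nonzero ideal contains a minor. Here we apply maximal powers of
the generators to reach extremal vectors, a device which goes back to
\cite{K2}. We then study the set of Weyl group elements whose minors survive in
the quotient. It plays the role of the set of Bruhat cells meeting a conjugacy
class in \cite{EG} and \cite{CLT}. A determinantal identity imposes a closure
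rule on this set, and hyperbolic geometry shows that the rule leaves only the
trivial possibilities.

\section{Preliminaries}

This Section fixes the notation and lists the standard results on quantum
groups which we use.

\subsection{Assumptions and notation}
Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized
Cartan matrix which is not of finite type. We call $n=|I|$ the rank. Fix a
realization of $A$ over $\Q$ with its nondegenerate invariant form \cite{Kac},
so that $(\alpha_i,\alpha_j)=d_ia_{ij}$ with positive integers $d_i$, and
$\la\mu,\alpha_i^\vee\ra=(\mu,\alpha_i)/d_i$. Let $P$ be a lattice of full rank
which contains the simple roots $\alpha_i$ and fundamental weights $\varpi_i$,
and on which all $\alpha_i^\vee$ take integer values. We write $Q$ for the root
lattice, $Q^+$ for its positive part, $\hgt$ for the height, and $W$ for the
Weyl group, with length $\ell$ and Bruhat order $\le$. Let $P^+$ be the set of
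dominant weights, $P_0^+=\bigoplus_i\Z_{\ge0}\varpi_i$ and
$\rho=\sum_i\varpi_i$. The lattice $P^W$ of invariant weights vanishes exactly
when $\det A\neq0$.

Let $q\in\C$ be transcendental. We fix $\log q$, so that rational powers of $q$
are defined, and put $q_i=q^{d_i}$. The algebra $U$ is generated over $\C$ by
$E_i,F_i$ and $K_\mu$, $\mu\in P$. The relations are $K_0=1$,
$K_\mu K_\nu=K_{\mu+\nu}$,
\begin{gather*}
K_\mu E_iK_{-\mu}=q^{(\mu,\alpha_i)}E_i,\qquad
K_\mu F_iK_{-\mu}=q^{-(\mu,\alpha_i)}F_i,\\
[E_i,F_j]=\delta_{ij}\,\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad K_i=K_{\alpha_i},
\end{gather*}
and the quantum Serre relations. It is a Hopf algebra with group-like $K_\mu$
and
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
$$
The adjoint action $\ad(x)y=\sum x_{(1)}yS(x_{(2)})$ preserves every ideal.
Ideals are always two-sided. The subalgebra $Z=\C[K_\mu:\mu\in P^W]$ is
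central. We write $x\doteq y$ if $x$ is a nonzero scalar multiple of $y$.

\subsection{Integrable modules}\label{sec:facts}
For $\lambda\in P^+$ let $L(\lambda)$ be the simple module of highest weight
$\lambda$. Its graded dual $L(\lambda)^*$ is a module via the antipode. Let
$v_{w\lambda}\in L(\lambda)$ be an extremal vector of weight $w\lambda$, and
let $\xi_{w\lambda}\in L(\lambda)^*$ be the dual vector, of weight $-w\lambda$.
Denote by $\Oint$ the category of integrable modules in category $\mathcal O$
with weights in $P$. The following facts can be found in \cite{Lu} and
\cite{Jo}.

\begin{itemize}
\item There is a triangular decomposition $U=U^-\otimes U^0\otimes U^+$. The
algebra $U^+$ is a domain, with the same graded dimension as its classical
counterpart. The action of $U$ on $\bigoplus_\lambda L(\lambda)$ is faithful.

\item The category $\Oint$ is semisimple, with simple objects $L(\lambda)$. If
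$w\le w'$, then $v_{w\lambda}\in U^+v_{w'\lambda}$ \cite{K1}.

\item Every integrable module carries an invertible operator $T_i$, which
preserves submodules and maps the weight space $\mu$ onto the weight space
$s_i\mu$. On a tensor product \cite[5.3.4]{Lu},
\begin{equation}\label{eq:T}
T_i=(T_i\otimes T_i)\circ\sum_{k\ge0}c_k\,F_i^k\otimes E_i^k,
\qquad c_k\in\C,\quad c_0=1 .
\end{equation}

\item Let $\Theta=\sum_a y_a\otimes x_a$ be the quasi-$R$-matrix, that is, the
suitably normalized canonical element of the pairing between $U^-$ and $U^+$.
Here $y_a\in U^-$ and $x_a\in U^+$ have opposite weights. The component of
weight zero is $1\otimes1$, and that of weight $m\alpha_i$ is a nonzero
multiple of $F_i^m\otimes E_i^m$. The formula
\begin{equation}\label{eq:c}
c_{V,M}(v\otimes m)=\sum_a y_aK_{-\wt v}\,m\otimes x_av
\end{equation}
defines a braiding on $\Oint$ \cite[Ch.~32]{Lu}.
\end{itemize}

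We also need one elementary property of real roots.

\begin{lemma}\label{lem:roots}
If $\mu\in P\setminus P^W$, then $(\mu,\beta)\ne0$ for infinitely many positive
real roots $\beta$.
\end{lemma}

\begin{proof}
Let $I_\infty$ be the set of $i$ for which the claim holds with
$\mu=\alpha_i$. There are infinitely many real roots, and none of them is
orthogonal to all simple roots. Hence $I_\infty\neq\emptyset$. Suppose that
$i\in I_\infty$ and $(\mu,\alpha_i)\ne0$. If $(\beta,\alpha_i)\ne0$, then
$(\mu,\beta)\ne(\mu,s_i\beta)$, so one of these two numbers is nonzero.
Therefore the claim holds for $\mu$. Taking $\mu=\alpha_j$ and using that $A$
is indecomposable, we get $I_\infty=I$. The general case follows.
\end{proof}

\section{Quantum minors and the adjoint action}

In this Section we introduce the minors and derive two rules for the set of
minors which lie in a given ideal.

\subsection{Minors}
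For $V\in\Oint$ and weight vectors $\xi\in V^*$, $v\in V$, put
$$
D(\xi,v)=\sum_a\xi(y_av)\,x_a\ \in U^+ ,
$$
and extend bilinearly. This element depends only on the restriction of $\xi$ to
the submodule generated by $v$. By \eqref{eq:c}, pairing the first factor of
$c_{M,V}(m\otimes v)$ with $\xi$ gives $D(\xi,v)K_{-\wt v}\,m$. The hexagon
identity and faithfulness therefore imply, for weight vectors,
\begin{equation}\label{eq:mult}
D(\xi\otimes\xi',v\otimes v')\doteq D(\xi',v')\,D(\xi,v).
\end{equation}
The \emph{quantum minors} are the elements
$$
D_\lambda(u,w)=D(\xi_{u\lambda},v_{w\lambda}),\qquad
D_\lambda(u)=D_\lambda(u,1),
$$
where $\lambda\in P^+$ and $u,w\in W$. They are defined up to nonzero scalars.
For example, $D_\lambda(s_i)\doteq E_i^{\la\lambda,\alpha_i^\vee\ra}$. The
vector $v_{w\lambda}\otimes v_{w\mu}$ is extremal in the component
$L(\lambda+\mu)$ of $L(\lambda)\otimes L(\mu)$, so \eqref{eq:mult} gives
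\begin{equation}\label{eq:prod}
D_\lambda(u,w)\,D_\mu(u,w)\doteq D_{\lambda+\mu}(u,w).
\end{equation}

The next Lemma is a weak form of the determinantal identity of \cite{FZ}, whose
quantum version is in \cite{GLS}. We prove it in our conventions.

\begin{lemma}\label{lem:det}
Let $s=s_i$, $\varpi=\varpi_i$ and $\sigma=2\varpi-\alpha_i$. Let $u\in W$
satisfy $us>u$, and put
$$
a=D_\varpi(u,1),\quad b=D_\varpi(us,1),\quad d=D_\varpi(us,s),\quad
e=D_\sigma(u,1).
$$
Then $ab\doteq ba$, $bd\doteq db$, $e\in Ua+Ub$ and $e\in dU+bU$.
\end{lemma}

\begin{proof}
The weight $\sigma$ is dominant and fixed by $s$. Let $V=L(\varpi)$. Write
$v,v',p,p'$ for the extremal vectors of weights
$\varpi,s\varpi,u\varpi,us\varpi$, with $v'=F_iv$. Let $\xi,\xi'$ be dual to
$p,p'$, and put $c=D(\xi,v')$.

The weight space of $V\otimes V$ of weight $\sigma$ has the basis
$v\otimes v'$, $v'\otimes v$. It is spanned by $F_i(v\otimes v)\in L(2\varpi)$
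and by $v^0=v\otimes v'-q_iv'\otimes v$, which generates a copy of $L(\sigma)$.
By $W$-invariance of multiplicities, the weight space of weight $u\sigma$ has
the basis $p\otimes p'$, $p'\otimes p$. The weights $\sigma$ and $u\sigma$ both
have multiplicity one in $L(2\varpi)$.

By \eqref{eq:mult}, $ab$ and $ba$ are multiples of
$D(\xi'\otimes\xi,v\otimes v)$ and $D(\xi\otimes\xi',v\otimes v)$. The
restrictions of the two covectors to $L(2\varpi)$ lie on one line, and hence so
do $ab$ and $ba$. As $U^+$ is a domain, $ab\doteq ba$. Similarly,
$\xi'\otimes\xi'$ vanishes on all components other than $L(2\varpi)$, and the
projections of $v\otimes v'$ and $v'\otimes v$ to $L(2\varpi)$ lie on one line.
This gives $bd\doteq db$.

Extend $\xi_{u\sigma}\in L(\sigma)^*$ by zero on the other components. The
result $\xi^0$ is a linear combination of $\xi\otimes\xi'$ and
$\xi'\otimes\xi$. The projection of $v\otimes v'$ to $L(\sigma)$ is nonzero, so
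$e\doteq D(\xi^0,v\otimes v')$. By \eqref{eq:mult}, this is a linear
combination of $da$ and $cb$.

Finally, the extremal vector of weight $u\sigma$ in $L(\sigma)$ is obtained
from $v^0$ by applying maximal powers of the $F_j$ along a reduced word for
$u$. Since $us>u$, at each step both factors of both terms are killed by $E_j$.
So each step lowers both factors maximally, with a nonzero coefficient. The
resulting vector thus has a nonzero coefficient at $p\otimes p'$. Therefore
$e\doteq D(\xi\otimes\xi',v^0)$, which is a linear combination of $da$ and
$bc$.
\end{proof}

\subsection{The integrable subalgebra $\F$}
For $V\in\Oint$ define $\Phi\colon V^*\otimes V\to U$ by the finite sum
\begin{equation}\label{eq:Phi}
\Phi(\xi\otimes v)=\sum_aD(\xi,x_av)\,K_{-\wt(x_av)}\,y_a\,K_{-\wt v}.
\end{equation}
In particular,
\begin{equation}\label{eq:Phi2}
\Phi(\xi\otimes v_\lambda)=D(\xi,v_\lambda)K_{-2\lambda},\qquad
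\Phi(\xi_\lambda\otimes v_\lambda)=K_{-2\lambda}.
\end{equation}
Let $\F$ be the sum of the spaces $\Phi(L(\lambda)^*\otimes L(\lambda))$ over
$\lambda\in P^+$. The following statement is essentially contained in \cite{JL}
and \cite[Ch.~7]{Jo}.

\begin{proposition}\label{prop:F}
The map $\Phi$ is a homomorphism of modules for the adjoint action on $U$. The
space $\F$ equals $\sum_{\lambda\in P^+}\ad(U)K_{-2\lambda}$, and it is a
subalgebra.
\end{proposition}

\begin{proof}
By \eqref{eq:c}, the action of $\Phi(\xi\otimes v)$ on $m\in M$ is the value on
$\xi\otimes v\otimes m$ of the homomorphism
$$
({\rm ev}\otimes1)(1\otimes c_{M,V}c_{V,M})\colon V^*\otimes V\otimes M\to M .
$$
Together with faithfulness, this proves the first claim. The second claim holds
because $\xi_\lambda\otimes v_\lambda$ generates
$L(\lambda)^*\otimes L(\lambda)$.

Applying the hexagon identities to $V\otimes L(\lambda)$, we obtain
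$$
\Phi\big((\xi\otimes\xi_\lambda)\otimes(v\otimes v_\lambda)\big)
=K_{-\lambda}\Phi(\xi\otimes v)K_{-\lambda}.
$$
The left hand side lies in $\F$, since $\Oint$ is semisimple. Hence
$K_{-2\lambda}\F\subset\F$. The identity
$$
\ad(x)(K_{-2\lambda})\cdot f=
\sum\ad(x_{(1)})\big(K_{-2\lambda}\cdot\ad(Sx_{(2)})f\big)
$$
now shows that $\F\F\subset\F$.
\end{proof}

\subsection{The minors in an ideal}
For an ideal $J\subset U$ put
$$
\cS(J)=\{w\in W:\ D_\lambda(w)\in J\text{ for some }\lambda\in P^+\}.
$$

\begin{lemma}\label{lem:moves}
Let $s=s_i$ and $w\in W$.
\begin{enumerate}
\item If $D_\lambda(w)\in J$ and $w'\ge w$, then $D_\lambda(w')\in J$.
\item If $D_\lambda(w)\in J$ and $sw>w$, then $D_\lambda(sw,s)\in J$.
\item If $D_\lambda(sw)\in J$, $sw>w$ and $s\lambda=\lambda$, then
$D_\lambda(w)\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the submodule $N=\Phi^{-1}(J)$ of $L(\lambda)^*\otimes L(\lambda)$. By
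\eqref{eq:Phi2}, the condition $D_\lambda(w)\in J$ means that
$\xi_{w\lambda}\otimes v_\lambda\in N$.

(1) Dualizing $v_{w\lambda}\in U^+v_{w'\lambda}$, we get
$\xi_{w'\lambda}\in U^+\xi_{w\lambda}$. It remains to note that
$E_j(\xi\otimes v_\lambda)=E_j\xi\otimes v_\lambda$.

(2) The vector $\xi_{w\lambda}$ is killed by $F_i$, and $v_\lambda$ is killed
by $E_i$. So $N$ contains all $E_i^k\xi_{w\lambda}\otimes F_i^lv_\lambda$, and
in particular all $\xi_{sw\lambda}\otimes F_i^lv_\lambda$. Apply
\eqref{eq:Phi} to this vector. The term with $x_a=1$ is
$D(\xi_{sw\lambda},F_i^lv_\lambda)$ times an invertible element. The other
terms are right multiples of the elements
$D(\xi_{sw\lambda},F_i^{l'}v_\lambda)$ with $l'<l$. By induction on $l$, all
these elements lie in $J$. Now take $l=\la\lambda,\alpha_i^\vee\ra$.

(3) Here $F_iv_\lambda=0$, so a power of $F_i$ takes
$\xi_{sw\lambda}\otimes v_\lambda$ to a nonzero multiple of
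$\xi_{w\lambda}\otimes v_\lambda$.
\end{proof}

\begin{proposition}\label{prop:rules}
For every ideal $J\subset U$, the set $\D=W\setminus\cS(J)$ has the following
properties.
\begin{itemize}
\item[(a)] If $w\in\D$ and $w'\le w$, then $w'\in\D$.
\item[(b)] If $w\in\D$ and $\ell(sws)=\ell(w)+2$ for a simple reflection $s$,
then $sw\in\D$ and $ws\in\D$.
\end{itemize}
\end{proposition}

\begin{proof}
Property (a) is Lemma \ref{lem:moves}(1). To prove (b), let $s=s_i$ and
$\ell(sws)=\ell(w)+2$, and suppose that $sw$ or $ws$ lies in $\cS(J)$. We must
show that $w\in\cS(J)$. By \eqref{eq:prod}, we may assume that
$D_{k\rho}(sw)$ or $D_{k\rho}(ws)$ lies in $J$ for some $k\geq1$.

Apply Lemma \ref{lem:det} to $u=sw$. Put $\rho'=\rho-\varpi_i$ and
$f=D_{\rho'}(u)$. The weights $\rho'$ and $\sigma$ are fixed by $s$. So in the
definitions of $e$ and $f$ the pair $(u,1)$ may be replaced by $(us,1)$ or by
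$(us,s)$. By \eqref{eq:prod}, the elements $e$ and $f$ commute up to nonzero
scalars with each other and with $a,b,d$. Put
$$
a_1=af,\qquad b_1=bf,\qquad d_1=df,\qquad e_1=ef .
$$
Then $a_1^k\doteq D_{k\rho}(sw)$, $b_1^k\doteq D_{k\rho}(sws)$ and
$d_1^k\doteq D_{k\rho}(sws,s)$. By Lemma \ref{lem:moves}(1),(2), the ideal $J$
contains $b_1^k$ and at least one of $a_1^k$, $d_1^k$.

We have $e_1\in Ua_1+Ub_1$, and the elements $a_1,b_1,e_1$ commute up to
nonzero scalars. Induction on $r$ gives
$$
e_1^r\in\sum_{l=0}^r Ua_1^lb_1^{r-l}.
$$
In the same way, $e_1\in d_1U+b_1U$ gives
$e_1^r\in\sum_l d_1^lb_1^{r-l}U$. In either case $J$ contains
$e_1^{2k}\doteq D_{2k(\sigma+\rho')}(sw)$. Since $s$ fixes $\sigma+\rho'$,
Lemma \ref{lem:moves}(3) shows that $w\in\cS(J)$.
\end{proof}

\section{Existence of minors in an ideal}

We now show that the set of minors in a nonzero ideal is not empty. The
results of this Section hold in all infinite types, including the affine ones.

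\subsection{Submodules of $L(\lambda)^*\otimes L(\lambda)$}

\begin{proposition}\label{prop:extremal}
Let $C$ be a vector space with the trivial action of $U$. Every nonzero
submodule
$$
N\subset\bigoplus_{\lambda\in P_0^+}C\otimes L(\lambda)^*\otimes L(\lambda)
$$
contains a nonzero vector of the form
$\zeta\otimes\xi_{w\lambda}\otimes v_\lambda$.
\end{proposition}

We may assume that only a finite set $\Pi$ of weights $\lambda$ is involved.
Then $N\subset X\otimes Y$, where
$X=\bigoplus_{\lambda\in\Pi}C\otimes L(\lambda)^*$ and
$Y=\bigoplus_{\lambda\in\Pi}L(\lambda)$. For $g\in W$ and $h\ge0$ put
$$
X_h(g)=\bigoplus C\otimes L(\lambda)^*_{-g(\lambda-\beta)},\qquad
Y_h(g)=\bigoplus L(\lambda)_{g(\lambda-\beta)},
$$
where the sums run over $\lambda\in\Pi$ and over $\beta\in Q^+$ with
$\hgt\beta\le h$. Let
$$
N_{h,h'}(g,g')=N\cap\big(X_h(g)\otimes Y_{h'}(g')\big).
$$
This space is spanned by weight vectors.

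The weights of $L(\lambda)$ form a $W$-invariant subset of $\lambda-Q^+$. This
has the following consequence for $\gamma=g^{-1}\alpha_i$. If $\gamma>0$, then
$F_i$ preserves $X_h(g)$ and $E_i$ preserves $Y_h(g)$, and both act there by
zero when $\hgt\gamma>h$. If $\gamma<0$, the same holds with $E_i$ and $F_i$
exchanged and with $-\gamma$ in place of $\gamma$.

By the \emph{components} of $t\in X\otimes Y$ we mean its nonzero projections
to the spaces $X\otimes L(\lambda)_{\lambda-\beta}$. Let $p(t)$ be the sum of
the numbers $1+\hgt\beta$ over all components of $t$.

\begin{lemma}\label{lem:fold}
Let $t\in N_{h,h'}(g,g')$ be a nonzero weight vector, and let $i\in I$. Put
$\gamma=g^{-1}\alpha_i$ and $\gamma'=g'^{-1}\alpha_i$.
\begin{enumerate}
\item Suppose that $\gamma$ and $\gamma'$ have the same sign, or that
$|\hgt\gamma|>h$, or that $|\hgt\gamma'|>h'$. Then $T_it$ or $T_i^{-1}t$ lies
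in $N_{h,h'}(s_ig,s_ig')$.
\item Suppose that $\hgt\gamma>h$ and $\hgt\gamma'>h'$. Let $m$ be maximal with
$F_i^mt\ne0$. Then $F_i^mt\in N_{h,h'}(g,s_ig')$. Only the components of $t$
whose weight $\mu$ in $Y$ satisfies $\la\mu,\alpha_i^\vee\ra=m$ contribute to
$F_i^mt$.
\item Suppose that $g'=1$, $|\hgt\gamma|>h$ and $(1\otimes E_i)t\ne0$. Then
$N_{h,h'}(g,1)$ or $N_{h,h'}(s_ig,1)$ contains a nonzero weight vector $t'$
with $p(t')<p(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operators $T_i^{\pm1}\otimes T_i^{\pm1}$ map
$X_h(g)\otimes Y_{h'}(g')$ onto $X_h(s_ig)\otimes Y_{h'}(s_ig')$. If both roots
are positive, or $\hgt\gamma>h$, or $\hgt\gamma'>h'$, then $F_i\otimes E_i$
preserves the first of these spaces, and we use $T_i$ and \eqref{eq:T}. In the
remaining cases $F_i\otimes E_i$ preserves the second space, and we use
$T_i^{-1}$ and the inverse of \eqref{eq:T}.

(2) Since $F_i$ kills $X_h(g)$, we have $F_i^mt=(1\otimes F_i^m)t$. All
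components of $t$ are killed by $1\otimes E_i$. Hence $m$ is the largest of the
numbers $\la\mu,\alpha_i^\vee\ra$. The components where this value is attained
move from $\mu$ to $s_i\mu$, and the others are killed.

(3) If $\gamma<0$, then $E_i$ kills $X_h(g)$. We take
$t'=E_it=(K_i\otimes E_i)t$, in which every component is raised or lost.

If $\gamma>0$, let $m$ be maximal with $F_i^mt\neq0$, and take
$$
t'=T_iF_i^mt=(T_i\otimes T_i)(1\otimes F_i^m)t\ \in X_h(s_ig)\otimes Y .
$$
Consider a component of $t$ with weight $\mu$ in $Y$, and let
$k=\la\mu,\alpha_i^\vee\ra$. It is killed by $1\otimes F_i^{m+1}$. So $k\le m$,
and $k=m$ is possible only if the component is killed by $1\otimes E_i$. In
$t'$ the component is either lost or moved to the weight $\mu+(m-k)\alpha_i$.
Thus no component is lowered, and at least one is raised or lost.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
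\emph{Step 1: separating the two factors.}
Choose $h$ with $N_{h,h}(1,1)\ne0$. Let $\Gamma$ be the finite set of real
roots $\gamma$ with $|\hgt\gamma|\le h$. Call $r\in W$ \emph{good} if
\begin{itemize}
\item there is no $\gamma\in\Gamma$ such that $r\gamma\in\Gamma$ and $r\gamma$
has the sign opposite to that of $\gamma$;
\item $N_{h,h}(g'r,g')\ne0$ for some $g'\in W$.
\end{itemize}
For instance, $r=1$ is good. The first condition ensures that Lemma
\ref{lem:fold}(1) applies to all pairs $(g'r,g')$ and all $i$. So for a good
$r$ the second condition holds for every $g'$.

We claim that for any $H\ge h$ there is a good $r$ with $|\hgt r\gamma|>H$ for
all $\gamma\in\Gamma$. Suppose that $r$ is good and that
$|\hgt r\gamma_0|\le H$ for some $\gamma_0\in\Gamma$. By Lemma
\ref{lem:roots}, there is a positive real root $\beta$ with
$$
(\beta,r\gamma_0)\ne0,\qquad \hgt r^{-1}\beta>h,\qquad
\hgt\beta>H+\max_{\gamma\in\Gamma}|\hgt r\gamma| .
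$$
Choose $g'$ and $i$ with $g'\beta=\alpha_i$. Lemma \ref{lem:fold}(2) gives
$N_{h,h}(g'r,s_ig')\ne0$, and $(s_ig')^{-1}g'r=s_\beta r$. For every
$\gamma\in\Gamma$, either $s_\beta r\gamma=r\gamma$ or
$|\hgt s_\beta r\gamma|>H$. The latter holds for $\gamma_0$. So $s_\beta r$ is
good, and it violates the required inequality for fewer $\gamma$ than $r$ does.
This proves the claim.

\emph{Step 2: making the second factor extremal.}
Let $l$ be an upper bound for $p$ on $X\otimes Y_h(1)$. Choose $H\geq h$ such
that $|\hgt v^{-1}\alpha_i|\le H$ for all $i$ and all $v\in W$ with
$\ell(v)\le l$. Take $r$ as in Step 1. For these $v$ we have
$v^{-1}\alpha_i\notin r\Gamma$, that is, $|\hgt(vr)^{-1}\alpha_i|>h$.

Start with a nonzero weight vector in $N_{h,h}(r,1)$, and apply Lemma
\ref{lem:fold}(3) as long as some $1\otimes E_i$ does not kill the current
vector. After $k$ steps the vector lies in $N_{h,h}(vr,1)$ with
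$\ell(v)\le k$, and $p$ has dropped by at least $k$. So $k<l$, and the height
condition of the Lemma remains valid throughout. We end with a nonzero vector
killed by all $1\otimes E_i$. Hence $N_{h_1,0}(1,1)\ne0$ for some $h_1$.

\emph{Step 3: making the first factor extremal.}
The automorphism $E_i\leftrightarrow F_i$, $K_\mu\mapsto K_{-\mu}$ reverses the
coproduct and interchanges $L(\lambda)$ and $L(\lambda)^*$. So Lemma
\ref{lem:fold}(3) also holds with the roles of the two factors exchanged. Its
height condition is now automatic, because the bound for $Y$ is $h'=0$.
Applying it repeatedly, we obtain $N_{0,0}(1,g')\ne0$ for some $g'$.

\emph{Step 4: isolating one summand.}
Among the nonzero weight vectors in all the spaces $N_{0,0}(g,g')$, choose $t$
involving the fewest $\lambda\in\Pi$. By Lemma \ref{lem:fold}(1), we can change
$g'$ arbitrarily while keeping both $r=g'^{-1}g$ and this set of weights.
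Suppose that $t$ involves two different weights $\lambda,\lambda'$. Then
$\lambda-\lambda'\notin P^W$, and Lemma \ref{lem:roots} gives a positive real
root $\beta$ with $(\lambda-\lambda',\beta)\ne0$ and $r^{-1}\beta>0$. Arrange
that $g'\beta=\alpha_i$. Lemma \ref{lem:fold}(2) then removes $\lambda$ or
$\lambda'$, contradicting the choice of $t$. So $t$ involves a single weight,
and it remains to move $g'$ to $1$.
\end{proof}

\subsection{From submodules to ideals}
Let $\mathfrak a$ be a proper ideal of $Z$. Put $\bar Z=Z/\mathfrak a$ and
$\bar U=U/\mathfrak aU$.

\begin{proposition}\label{prop:minor}
Every nonzero ideal $J\subset\bar U$ contains $\zeta D_\lambda(w)$ for some
nonzero $\zeta\in\bar Z$, some $\lambda\in P^+$ and some $w\in W$.
\end{proposition}

\begin{proof}
Let $\bar\F$ be the image of $Z\F$ in $\bar U$. By Proposition \ref{prop:F}, it
is a subalgebra, and it is the image of the homomorphism of modules
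$$
\bigoplus_{\lambda\in P_0^+}\bar Z\otimes L(\lambda)^*\otimes L(\lambda)
\longrightarrow\bar U
$$
induced by $\Phi$. It suffices to prove that $J\cap\bar\F\ne0$. Indeed, we can
then apply Proposition \ref{prop:extremal} to the preimage of $J$ and use
\eqref{eq:Phi2}.

Grade $\bar U$ by the group $P/(2P+P^W)$, with $\deg E_i=0$,
$\deg F_i=\alpha_i$ and $\deg K_\mu=\mu$. The part of degree zero is generated
by the $E_i$, the $F_iK_i$, and the $K_\mu$ with $\mu\in2P+P^W$. We have
$$
\ad(E_i)K_{-2\varpi_i}\doteq E_iK_{-2\varpi_i},\qquad
\ad(F_i)K_{-2\varpi_i}\doteq F_iK_iK_{-2\varpi_i}.
$$
Hence for every $x$ of degree $\varepsilon$ there is a weight $\mu$ in the
class $\varepsilon$ with $xK_\mu\in\bar\F$.

We claim that $\ad(E_i)x\ne0$ if $x\neq0$ is a weight vector of degree
$\varepsilon$ and $\la\varepsilon,\alpha_i^\vee\ra$ is odd. Let $\nu$ be the
weight of $x$, and let $f=xK_\mu\in\bar\F$ as above. Write
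$\nu_i=\la\nu,\alpha_i^\vee\ra$ and $\mu_i=\la\mu,\alpha_i^\vee\ra$. If
$\ad(E_i)x=0$, then $E_if=q_i^{\nu_i-\mu_i}fE_i$. Therefore
$$
\ad(E_i)^kf=\prod_{j=0}^{k-1}\big(q_i^{\nu_i-\mu_i}-q_i^{\nu_i+2j}\big)\,fE_i^k .
$$
The scalar is nonzero because $\mu_i$ is odd. Also $fE_i^k\neq0$, by the
triangular decomposition of $\bar U$. But $\ad(E_i)$ is locally nilpotent on
$\bar\F$. This proves the claim.

Conjugation by the $K_\mu$ shows that $J$ is spanned by weight vectors. Choose
a nonzero weight vector $x=\sum_\varepsilon x_\varepsilon\in J$ with the fewest
nonzero homogeneous parts. After multiplying by some $K_\mu$, we may assume
that $0\ne x_0\in\bar\F$. Suppose that $x_\varepsilon\ne0$ for some
$\varepsilon\ne0$, and choose $i$ with $\la\varepsilon,\alpha_i^\vee\ra$ odd.
The operator $\ad(E_i)$ preserves the grading. A high power of it kills $x_0$
but not $x_\varepsilon$, contradicting the choice of $x$. Thus
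$x=x_0\in J\cap\bar\F$.
\end{proof}

\section{Classification of ideals}

From now on $A$ is of indefinite type and $n\ge3$. We first determine the
subsets of $W$ which obey the rules of Proposition \ref{prop:rules}, and then
deduce the main theorem.

\subsection{A property of the Bruhat order}

\begin{proposition}\label{prop:Cox}
Let $\D\subset W$ satisfy conditions {\rm(a)} and {\rm(b)} of Proposition
\ref{prop:rules}. If $\D$ contains a simple reflection, then $\D=W$.
\end{proposition}

If $s_j\in\D$ and $a_{ij}<0$, then $\ell(s_is_js_i)=3$. So $s_is_j\in\D$, and
hence $s_i\in\D$. Thus $\D$ contains all simple reflections. We write $W_{I'}$
for the parabolic subgroup attached to $I'\subset I$.

The following Lemma is closely related to the theorem of \cite{MR} on the
growth of length along conjugacy classes in Coxeter groups. We give a direct
proof.

\begin{lemma}\label{lem:infinite}
The set $\D$ is infinite.
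\end{lemma}

\begin{proof}
Let $I'\subset I$ be minimal among the connected subsets of indefinite type
with at least three elements. Put $V=\bigoplus_{j\in I'}\R\alpha_j$. By
\cite[Theorem 4.3]{Kac}, there is a vector $\theta=\sum_{j\in I'}m_j\alpha_j$
with $m_j>0$ and $(\theta,\alpha_j)<0$ for all $j\in I'$. In particular
$(\theta,\theta)<0$.

We first check that the form on $V$ has signature $(|I'|-1,1)$. If $|I'|=3$,
the Gram matrix of the normalized simple roots has determinant
$1-a^2-b^2-c^2-2abc$, where $-a,-b,-c\le0$ are its off-diagonal entries. This
is negative if one of $a,b,c$ exceeds $1$. Otherwise it is negative because the
form is not positive semidefinite. As the trace is positive, the signature is
$(2,1)$.

If $|I'|\ge4$, remove a vertex $j$ so that the rest stays connected. By
minimality, the rest is of finite or affine type. In the finite case the form
is positive definite on a hyperplane, which suffices. In the affine case, with
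null root $\delta$, the plane spanned by $\delta$ and $\alpha_j$ has signature
$(1,1)$. Its orthogonal complement lies in the span of the affine simple roots
and does not contain $\delta$, so it is positive definite.

Let $x$ be the positive multiple of $-\theta$ with $(x,x)=-1$. Let $\mathbb H$
be the sheet of the hyperboloid $(y,y)=-1$ which contains $x$. It is a real
hyperbolic space on which $W_{I'}$ acts by isometries. For $w\in W_{I'}$
consider the displacement function $f_w(y)={\rm dist}(y,wy)$, so that
$\cosh f_w(y)=-(y,wy)$. If $w<s_\beta w$ with $\beta>0$, then
$s_\beta wx=wx-m\beta$ with $m>0$, and $(x,\beta)>0$. Hence $f_w(x)$ is
strictly increasing in $w$ for the Bruhat order.

Suppose that $\D'=\D\cap W_{I'}$ is finite, and choose $w\in\D'$ with the
largest $f_w(x)$. Then $f_w(x)>0$, and $w$ is maximal in $\D'$ for the Bruhat
order. We claim that $sws\in\D'$ for each $s=s_j$, $j\in I'$.

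The case $\ell(sws)=\ell(w)+2$ is excluded by (b) and maximality. If
$\ell(sws)=\ell(w)-2$, then $sws<w$. If $\ell(sws)=\ell(w)$ and
$\ell(sw)=\ell(ws)$, then $sws=w$ \cite[7.2]{Hu}. If $sw<w<ws$, then (b)
applies to $sw\in\D$ and gives $sws\in\D$. The case $ws<w<sw$ is symmetric.
This proves the claim, and it follows that
\begin{equation}\label{eq:max}
f_w(s_jx)=f_{s_jws_j}(x)\le f_w(x),\qquad j\in I'.
\end{equation}

The function $f_w$ is convex \cite[II.6.2]{BH}, and it is smooth near $x$. The
geodesic from $x$ to $s_jx$ starts in the direction $u_j$, where $u_j$ is the
orthogonal projection of $-\alpha_j$ to $x^\perp$. By \eqref{eq:max} and
convexity, $df_w(u_j)\le0$ for all $j$. But the $u_j$ span $x^\perp$, and
$\sum m_ju_j=0$. So $df_w$ vanishes at $x$, and $x$ is a minimum point of
$f_w$. By \eqref{eq:max}, so are all the points $s_jx$.

If the displacement of an isometry of $\mathbb H$ attains a positive minimum,
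then the set of minimum points is a single geodesic, the axis
\cite[II.6.8]{BH}. A geodesic spans a plane in $V$. On the other hand, $x$ and
the points $s_jx$ span $V$, and $\dim V\ge3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Cox}]
By Lemma \ref{lem:infinite}, condition (a) and K\"onig's lemma, there is an
infinite reduced word all of whose prefixes lie in $\D$. The letters which
occur in it infinitely often generate an infinite parabolic subgroup. Every
element of this subgroup is given by a subword of some prefix, and so lies in
$\D$. Passing to a component, we find a connected $I'\subset I$ such that
$W_{I'}$ is infinite and $W_{I'}\subset\D$.

Since $I$ is connected, it suffices to prove that $W_{I''}\subset\D$ whenever
$I''=I'\cup\{j\}$ and $j\notin I'$ is adjacent to $I'$. Powers of a Coxeter
element in an infinite irreducible Coxeter group are reduced \cite{Sp}. So
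there is an infinite reduced word $s_{i_1}s_{i_2}\cdots$ in $W_{I'}$ in which
every letter of $I'$ occurs infinitely often. Put $u_k=s_{i_1}\cdots s_{i_k}$.
Every element of $W_{I'}$ is $\le u_k$ for all large $k$. The roots
$\beta_k=u_{k-1}\alpha_{i_k}$ are positive and distinct.

For each $i\in I''$, the sequence $u_k\alpha_i$ contains infinitely many
distinct positive roots. For $i\in I'$ it contains infinitely many of the
$\beta_k$. For $i=j$ this follows from the formula
$u_k\alpha_j=\alpha_j-\sum_{l\le k}a_{i_lj}\beta_l$.

We now show by induction on $\ell(y)$ that $yW_{I'}\subset\D$ for every minimal
coset representative $y\in W_{I''}$. The case $y=1$ is known. Otherwise write
$y=s_iy'$ with $\ell(y')<\ell(y)$. Then $y'$ is also a minimal representative.
Only finitely many positive roots are made negative by $y$, so
$yu_k\alpha_i>0$ for infinitely many $k$. For these $k$,
$$
\ell(s_i\,y'u_k\,s_i)=\ell(yu_k)+1=\ell(y'u_k)+2 .
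$$
By induction $y'u_k\in\D$, so (b) gives $yu_k\in\D$. Now (a) gives
$yW_{I'}\subset\D$.
\end{proof}

\subsection{The main theorem}
Let $\Lambda$ be a sublattice of finite index in $P$ which contains $Q$. Let
$U_\Lambda\subset U$ be the subalgebra generated by the $E_i$, the $F_i$, and
the $K_\mu$ with $\mu\in\Lambda$. For a character $\chi$ of the central
subalgebra $Z\cap U_\Lambda$, put
$$
U_{\Lambda,\chi}=U_\Lambda/(\ker\chi)U_\Lambda .
$$
If $\det A\ne0$, then $U_{\Lambda,\chi}=U_\Lambda$, and the choice $\Lambda=Q$
gives the usual algebra with generators $E_i,F_i,K_i^{\pm1}$.

\begin{theorem}\label{thm:main}
Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of
indefinite type and rank $n\ge3$, and let $q$ be transcendental. Then every
nonzero two-sided ideal of $U_{\Lambda,\chi}$ contains all $E_i$ and $F_i$.
\end{theorem}

\begin{proof}
Let $J_0$ be a nonzero ideal of $U_{\Lambda,\chi}$. Take
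$\mathfrak a=(\ker\chi)Z$. Then
$\bar U=\bigoplus_{\mu\in P/\Lambda}U_{\Lambda,\chi}K_\mu$. Since $\Lambda$ has
finite index in $P$, the ideal $J_0$ is spanned by weight vectors. Hence
$\bar J=\bigoplus_\mu J_0K_\mu$ is a $P/\Lambda$-graded ideal of $\bar U$. By
Proposition \ref{prop:minor}, it contains some $\zeta D_\lambda(w)$ with
$0\ne\zeta\in\bar Z$. The nonzero homogeneous parts of $\zeta$ are multiples of
elements $K_\mu$, so they are invertible. Therefore $D_\lambda(w)\in\bar J$.

Let $J$ be the preimage of $\bar J$ in $U$. We have shown that
$\cS(J)\ne\emptyset$. By Propositions \ref{prop:rules} and \ref{prop:Cox}, the
set $\cS(J)$ contains all simple reflections. So there is $k$ with
$E_i^k\in J$ for all $i$.

Consider the module $M=U/J$. The identity $E_i^kM=0$ implies that
$\prod_{|l|<k}(K_i^2-q_i^{2l})M=0$; see the proof of
\cite[Proposition 2.3]{Ja}. Thus $M$ is a finite direct sum of subspaces
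$M_\mu$, $\mu\in\Z^I$, on which $K_i^2$ acts by $q_i^{2\mu_i}$. The generators
$E_j$ and $F_j$ shift $\mu$ by plus and minus the $j$-th column of $A$. In
particular they act nilpotently.

Since $A$ is of indefinite type, there are numbers $m_i>0$ with
$\sum_im_ia_{ij}<0$ for all $j$. Put $\varphi(\mu)=\sum_im_i\mu_i$. Each $E_j$
decreases $\varphi$ and each $F_j$ increases it. A nonzero $M_\mu$ with maximal
$\varphi(\mu)$ is killed by all $F_j$. By the representation theory of
$U_q(\mathfrak{sl}_2)$, all $\mu_j\le0$, and so $\varphi(\mu)\le0$. In the same
way, the minimal value of $\varphi$ is nonnegative. Hence $\varphi(\mu)=0$
whenever $M_\mu\ne0$, and all $E_j,F_j$ act on $M$ by zero. They therefore lie
in $J$, and their images lie in $\bar J\cap U_{\Lambda,\chi}=J_0$.
\end{proof}

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
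\item If $\det A\ne0$, the nonzero ideals of $U_\Lambda$ are the preimages of
the ideals of the finite dimensional algebra $\C[\Lambda/2Q]$.
\item The algebra $U_{\Lambda,\chi}$ is simple if and only if
$\chi(K_{2\gamma})\ne1$ for some $\gamma\in Q\cap P^W$.
\item A simple $U_\Lambda$-module of dimension greater than one has a central
character $\chi$, and its annihilator is $(\ker\chi)U_\Lambda$.
\item The primitive ideals of $U_\Lambda$ are the ideals
$(\ker\chi)U_\Lambda$ and the ideals of codimension one. Each of them is the
annihilator of a simple highest weight module.
\end{enumerate}
\end{corollary}

\begin{proof}
The quotient of $U_\Lambda$ by the ideal generated by all $E_i,F_i$ is
$\C[\Lambda/2Q]$. This gives (1). The corresponding quotient of
$U_{\Lambda,\chi}$ is nonzero exactly when $\chi$ is trivial on $2Q\cap P^W$,
which gives (2).

A simple module has countable dimension over $\C$, so central elements act on
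it by scalars. If all $E_i,F_i$ act by zero, the module has dimension one. This
proves (3).

Finally, fix $i$. Any $\chi$ extends to a character of $\Lambda$ whose value on
$K_i^2$ is not $1$. The simple module with this highest weight has dimension
greater than one, and (4) follows from (3).
\end{proof}

\begin{remark}
The subalgebra $U^+\subset U_{\Lambda,\chi}$ grows faster than any polynomial.
So every homomorphism from $U_{\Lambda,\chi}$ to an algebra of finite
Gelfand--Kirillov dimension kills all $E_i$ and $F_i$. In particular, these
quantum groups have no nontrivial realization in a quantum torus of finite
rank.
\end{remark}

\begin{remark}
The theorem fails in affine type. On the loop module attached to a nontrivial
finite dimensional representation, the $E_i$ act by nonzero nilpotent
operators. Lemma \ref{lem:infinite} has no analogue there, because a
translation of Euclidean space has constant displacement.
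\end{remark}

\begin{remark}
For indefinite matrices of rank two, Propositions \ref{prop:rules} and
\ref{prop:minor} remain valid, so every nonzero ideal of $U_{\Lambda}$ contains
a minor. However, $W$ is then the infinite dihedral group, and the sets
$\{w:\ell(w)\le2m\}$ satisfy (a) and (b). We do not know whether Theorem
\ref{thm:main} holds in this case.
\end{remark}

\begin{example}
For $E_{10}$ we have $P=Q$. The algebra $U$ has a smallest nonzero ideal, of
codimension $2^{10}$. Its primitive ideals are $0$ and the kernels of the
$2^{10}$ characters given by $E_i,F_i\mapsto0$ and $K_i\mapsto\pm1$. Every
module $L(\lambda)$ with $\lambda\ne0$ is faithful.
\end{example}

\begin{example}
Let $A$ be the symmetric matrix of size four with $a_{12}=a_{34}=-3$,
$a_{13}=a_{24}=-1$ and $a_{14}=a_{23}=0$. It is of indefinite type, and
$Q\cap P^W$ is generated by $\gamma=\alpha_1+\alpha_2-\alpha_3-\alpha_4$. Hence
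$U_{\Lambda,\chi}$ is simple if and only if $\chi(K_\gamma)\ne\pm1$.
\end{example}

\end{document}
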